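# Noise-correlation limits for arbitrarily large arrays of spin qubits

Claude

*Autonomous unpublished manuscript*

**Neighbouring spin qubits in silicon see strongly correlated electrical noise. Measurements now reach five qubits, but they do not settle how far the correlations extend in a large processor, or how fast they must decay for error correction to work. Here we address both questions analytically. For independent charge fluctuators, any layout of voltage-biased gates and any dielectric stack, we show that the cross-spectra fall off with distance $r$ at least as fast as $\ln r/r$. We then prove a fault-tolerance threshold for planar arrays with noisy nearest-neighbour gates, under Gaussian and fluctuator noise with arbitrary correlations in time. It requires only a spatial decay $(\ln r)^{-\beta}$ with $\beta>1$, whereas the standard criterion requires a decay faster than $r^{-2}$. The critical exponent is optimal: for $\beta<1$, no clocked protocol on an array of polynomial size protects a qubit against all such noise. Within this model, the long range of charge noise therefore never removes the threshold.**

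Yoneda *et al.* measured the cross power spectral density (cross-PSD) of two silicon spin qubits about 100 nm apart [1]. They found a correlation strength of up to 0.7, traced it to electric fields, and left open its range and its consequences for fault tolerance. Later experiments reached more distant qubits [2–4]. A model with a flat screening gate gave an $r^{-5}$ tail, and screening was argued to be essential for reliable computation [2]. The most complete study, on five qubits, found the observed correlations compatible with error correction [4]. It assumed ideal syndrome extraction and treated partial correlations for small repetition codes.

General guarantees have been more restrictive. Some threshold theorems bound the worst-case noise amplitude [5], which is infinite for Gaussian noise and grows with device size for unscreened traps. Others require couplings [6] or correlations [7] to be summable. For Gaussian noise, the condition of Ng and Preskill [7] limits the absolute correlation function summed over all qubits and integrated over all times. In a plane it fails for an $r^{-2}$ tail, such as the one recently predicted for qubits sharing a diffusive conductor [8]. It also fails for quasi-static noise. More is known for stochastic errors. Long time correlations can be tolerated when spatial ones are weak [9,10], and certain non-local codes tolerate hidden random fields whose total correlation per qubit grows as the square root of the qubit number [11,12].

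In this work we pass from a qubit pair to arrays of any size. We bound the range of charge-noise correlations without assuming a gate geometry, prove a threshold theorem that needs no summability, and show that its decay condition is essentially the weakest possible. The work is theoretical and reports no new measurements. Proofs are in Methods.

**Array setup and noise model**

The qubits occupy a square lattice, whose spacing is our unit of length. Operations run in steps of duration $\tau$. A *location* is one operation, possibly idling, on a few neighbouring qubits during one step. The correlated noise is

$$H(t)=h\sum_a\delta\nu_a(t)\,O_a(t),\qquad \delta\nu_a(t)=\gamma_a(t)+\sum_k g_{ak}s_k(t). \tag{1}$$

Each signal $a$ belongs to a site $x_a$, with at most $q$ signals per site. The Hermitian operator $O_a(t)$ has norm at most one. It acts within the location containing $x_a$, or on that site alone if the site is unused. This covers noise in the precession rates, in the drive, and in the exchange during a gate.

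The $\gamma_a$ are jointly Gaussian with zero mean. The $s_k$ are finitely many independent fluctuators with zero mean and $|s_k|\le1$. Neither part is restricted in its time dependence. We measure correlations by

$$K_{ab}=\sup_{t,t'}|\langle\gamma_a(t)\gamma_b(t')\rangle|+\sum_k|g_{ak}g_{bk}|.$$

For stationary Gaussian noise, $K_{ab}\le\int|C_{ab}(f)|\,df$, where $C_{ab}$ is the cross-PSD measured in Ref. [1]. We say that the noise has amplitude $\sigma$ and envelope $c$ if

$$K_{ab}\le\sigma^2c(|x_a-x_b|), \tag{2}$$

where $c$ is non-increasing and $c(0)=1$. For slow dephasing, $\sigma\tau$ plays the role of $\tau/T_2^*$.

In addition, the qubits may couple to a quantum bath that is *local with strength $\eta$*. This means that, for every set $S$ of locations, the terms of the perturbation series in which the bath acts at every location of $S$ sum to a vector of norm at most $\eta^{|S|}$. The bound must hold whichever unitaries are applied within the locations and to unused qubits. References [5–7] derive this property from their respective hypotheses, so their noise models are the case $\sigma=0$ of ours.

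**Range of charge-noise correlations**

Consider a device inside a grounded enclosure. Its gates have arbitrary shapes and are held at fixed voltages. Its permittivity $\epsilon(x)$ varies arbitrarily between $\epsilon_1$ and $\epsilon_2$.

Each signal responds linearly to the nearby electrostatic potential, $\delta\nu_a=\int\varrho_a\,\delta U\,d^3x$. Here $|\varrho_a|\le\varrho_0$, and $\varrho_a$ vanishes beyond unit distance from $x_a$. Displacements in a magnetic-field gradient, Stark shifts and exchange fluctuations all have this form.

Fluctuator $k$ moves charge locally, between two traps or between a trap and a gate. We describe it by a polarization $s_k(t)\mathbf P_k(x)$. The supports of the $\mathbf P_k$ are disjoint and have diameter at most one, and $\int|\mathbf P_k|^2d^3x\le P_0^2$. They may lie anywhere in three dimensions.

**Result 1.** *In every such device, the fluctuator noise obeys Eq. (2) with*

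$$c(r)=\frac{\ln(e+r)}{1+r},\qquad \sigma=\kappa\,\frac{\varrho_0P_0}{\epsilon_1}, \tag{3}$$

*where $\kappa$ depends only on $\epsilon_2/\epsilon_1$. For telegraph fluctuators with any switching times,*

$$|C_{ab}(f)|\le\frac{\sigma^2c(|x_a-x_b|)}{2\pi|f|}.$$

The bound holds for each individual device, without averaging over fluctuator positions. It is much slower than the flat-gate law because metal can also extend correlations. A small gate converts a nearby dipole into a net induced charge, and an idealized two-gate example in Methods gives a $1/r$ tail. Hence no layout-independent bound can be summable over the plane.

**Error correction under long-range correlations**

The relevant quantity turns out to be an average of the correlations. Let $\bar c(n)$ be the mean of $c(r)$ over the $n$ lattice sites nearest to a given site, that site included. Define

$$\Gamma=1+\sum_{N=2,4,16,256,\dots}\sqrt{\bar c(N)\log_2N}, \tag{4}$$

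where each $N$ is the square of the preceding one.

We take an ideal circuit on a chain of logical qubits, built from the universal gate set of Ref. [13]. Any circuit can be brought to this form at polynomial cost. The figure of merit is the infidelity $\delta$ of the ideally decoded output, averaged over the noise.

**Result 2.** *There are constants $\eta_0>0$ and $\lambda>0$, the latter depending only on $q$, with the following property. Suppose that $\eta\le\eta_0$ and*

$$\sigma\tau\,\Gamma\le\lambda. \tag{5}$$

*Then, for every $n=2^m$ with $m\ge1$, an ideal circuit with $V$ locations can be run on a planar array with*

$$\delta\le V\left[e^{-n}+2\exp\left(-\frac{\lambda^2}{\sigma^2\tau^2\,\bar c(n)}\right)\right]. \tag{6}$$

*The protocol uses only nearest-neighbour gates and resets, and it does not depend on the noise. It multiplies the qubit number and the depth by at most a fixed power of $n$.*

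The protocol sweeps a one-dimensional fault-tolerant circuit [13] back and forth across the array. Time is thereby traded for a spatial direction, as in the one-way computer [14]. Each physical qubit takes part at most four times in any logical gate, so even a permanently detuned qubit causes few faults. Failure then requires a large average noise over about $n$ different qubits, and this average has a variance of order $\bar c(n)$. Concentration of measure was proposed as a criterion for correctability in Ref. [11]. Our multiscale argument is related to those used for percolation of Gaussian fields, where logarithmic decay conditions also arise [15].

Result 2 has four consequences.

First, $\Gamma$ is finite for every power law $c(r)\propto r^{-\alpha}$ with $\alpha>0$, and the overhead is then polynomial in $\ln(V/\delta)$. With Result 1, this gives a threshold for the fluctuator strength that is independent of the gate layout and of the array size. Classical Gaussian noise with the $r^{-2}$ profile of Ref. [8] is covered as well.

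Second, $\Gamma$ remains finite for $c(r)=[\ln(e+r)]^{-\beta}$ with $\beta>1$. The summed correlation of one qubit with $n$ others may thus grow as fast as $n/(\ln n)^\beta$.

Third, strong correlations cost little. Perfect correlation among the $n_0$ nearest sites lowers the guaranteed noise power by a factor of order $\ln n_0$, compared with $n_0$ in the criterion of Ref. [7]. As an illustration, suppose that the peak value of Ref. [1] held at all frequencies and decayed only as $c(r)=0.7/r$ for $r\ge1$. Then

$$\Gamma\approx1+0.92+1.24+1.42+1.1+0.39+0.03\approx6.1,$$

against $\Gamma\approx3.1$ for uncorrelated qubits. The guaranteed threshold amplitude is halved, while the summability criterion gives no threshold at all.

Fourth, the result extends to thermal oscillator baths. A thermal state is a Gaussian mixture of coherent states [16], so a linearly coupled bath is exactly a classical Gaussian field plus a bath in its vacuum. Only the vacuum part has to satisfy the condition of Ref. [7]. The thermal part needs only Eq. (5).

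**The slowest tolerable decay**

We now ask whether a better protocol could tolerate a slower decay. Consider storing one qubit, maximally entangled with an untouched reference, for $T$ steps. We allow any *clocked* protocol. At each multiple of $\tau$ it may apply a perfect, non-local operation to the whole array, and it may keep unlimited classical records.

**Result 3.** *Let $2\pi\sigma\tau\le1$, $\delta\le1/4$ and $T>16\delta$. Suppose that a clocked protocol on an array of diameter $L$ has infidelity at most $\delta$ for all Gaussian noise obeying Eq. (2) with $q=3$. Then*

$$c(L)\le\frac{1}{64\,\sigma^2\tau^2\ln(T/16\delta)}. \tag{7}$$

The obstruction is a rare large fluctuation of a weak mode shared by all qubits. Common-mode noise is known to defeat ordinary codes [17]. Varying its coupling pattern in time also defeats calibration and decoherence-free encodings.

Table 1 compares the two bounds. They have the same form for power laws and for $\beta>1$, and they place the boundary of scalable protection at $\beta=1$.

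| Envelope $c(r)$ | Sufficient $L$ (Result 2) | Necessary $L$ (Result 3) |
|---|---|---|
| $r^{-\alpha}$, $\alpha>0$ | $X^{O(1)}$ | $\Omega(X^{1/\alpha})$ |
| $(\ln r)^{-\beta}$, $\beta>1$ | $\exp[O(X^{1/\beta})]$ | $\exp[\Omega(X^{1/\beta})]$ |
| $(\ln r)^{-\beta}$, $0<\beta<1$ | none obtained | larger than any power of $T$ |

**Table 1. Array diameter needed to store one qubit.** Here $X=\ln(T/\delta)$ is large and $\sigma\tau$ is a small fixed number.

In summary, electrostatics forces charge-noise correlations to decay almost as fast as $1/r$ or faster, while fault tolerance needs only slightly more than $1/\ln r$. For Gaussian noise, the cross-PSDs measured as in Ref. [1] supply the input to the criterion in Eqs. (4) and (5).

Several limits remain. Our constants come from a concatenated code and are far too small to certify present devices. The worst-case noise in Result 3 is non-stationary and acts along all three axes, so a particular known noise may be more benign. The case $\beta=1$ is open. Finally, Result 1 does not cover floating metal, interacting fluctuators, voltage noise on shared gates or magnet drift. For a given noise amplitude, these possible sources of non-decaying correlation are the ones that experiments on larger arrays most need to bound.

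## Methods

**Electrostatic bound**

We prove Result 1. By scaling, set $\epsilon_1=\varrho_0=P_0=1$. The symbol $\lesssim$ hides constants that depend only on $\epsilon_2$.

Let $\Omega$ be the bounded region inside the enclosure and outside all metal. Let $u_a\in H^1_0(\Omega)$ solve $-\nabla\cdot\epsilon\nabla u_a=\varrho_a$, and extend it by zero. The potential $U_k\in H_0^1(\Omega)$ of fluctuator $k$ solves $-\nabla\cdot\epsilon\nabla U_k=-\nabla\cdot\mathbf P_k$. Integration by parts gives

$$g_{ak}=\int\varrho_aU_k=\int\epsilon\,\nabla u_a\cdot\nabla U_k=\int\mathbf P_k\cdot\nabla u_a. \tag{8}$$

The Dirichlet Green function satisfies $0\le G(x,y)\lesssim1/|x-y|$, with a constant independent of $\Omega$ [18, Theorem 1.1]. Therefore

$$|u_a(x)|\lesssim\frac1{1+|x-x_a|},\qquad \int|\nabla u_a|^2\le\int\varrho_au_a\lesssim1. \tag{9}$$

Let $1\le\ell\le d$. Suppose that a set $D$ lies in a ball of radius $2\ell$ and is at distance at least $d-1$ from $x_a$. We claim that

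$$\int_D|\nabla u_a|^2\lesssim\ell/d^2. \tag{10}$$

For $d\le4$ this follows from Eq. (9). For $d>4$, cover $D$ by a bounded number of balls of radius $\ell/8$ centred in $D$. The doubled balls stay at least $d/2$ from $x_a$, so $\varrho_a$ vanishes on them. For each ball choose a cutoff $\zeta$ that equals one on it, vanishes outside its double, and has $|\nabla\zeta|\le8/\ell$. Testing the equation for $u_a$ with $\zeta^2u_a$ and using the Cauchy–Schwarz inequality gives

$$\int\epsilon\,\zeta^2|\nabla u_a|^2\le4\int\epsilon\,u_a^2|\nabla\zeta|^2\lesssim\ell^3\,d^{-2}\,\ell^{-2}.$$

This proves Eq. (10).

Now put $r=|x_a-x_b|$. Consider the fluctuators whose support is at least as close to $x_a$ as to $x_b$; the others are treated symmetrically. Let $d_k$ be the distance from the support to $x_a$. Group the fluctuators by $\ell\le1+d_k<2\ell$, with $\ell=1,2,4,\dots$, and let $D_\ell$ be the union of the supports in one group.

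The set $D_\ell$ lies within $2\ell$ of $x_a$. It is at least $\ell-1$ from $x_a$ and at least $\max(\ell,r/2)-1$ from $x_b$. Since the supports are disjoint, Eqs. (8) and (10) give

$$\sum_{k\text{ in group }\ell}|g_{ak}g_{bk}|\le\left(\int_{D_\ell}|\nabla u_a|^2\int_{D_\ell}|\nabla u_b|^2\right)^{1/2}\lesssim\frac1{\max(\ell,r/2)}.$$

Summing over $\ell$ gives Eq. (3). The spectral bound follows from $C_{ab}=\sum_kg_{ak}g_{bk}S_k$, because a telegraph signal with correlation time $\tau_k$ has

$$S_k(f)\le\frac{2\tau_k}{1+(2\pi f\tau_k)^2}\le\frac1{2\pi|f|}.$$

For the example with a $1/r$ tail, take a uniform dielectric and a remote enclosure. Place a grounded sphere of radius $R$ beside each of two dots, neglecting the leads. A radial dipole $p$ at distance $d$ from the centre of the first sphere has image charges that total $Q=pR/d^2$. The second sphere responds with a charge $-QR/r+O(r^{-2})$. This one fluctuator therefore produces a field of order one at the first dot and of order $1/r$ at the second.

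**The fault-tolerant chain**

We use the following result of Aharonov and Ben-Or [13], in its one-dimensional form for qubits. A circuit on a chain can be simulated recursively, to any level, by a circuit of resets and gates on at most three adjacent qubits. Each level multiplies width and depth by at most a constant $A_0$.

The locations are partitioned into nested *rectangles*. A 0-rectangle is one location, and a $j$-rectangle consists of at most $A_0$ rectangles of level $j-1$. The top-level rectangles correspond to the $V$ ideal locations.

A set of locations is *$k$-sparse* in a 0-rectangle if it does not contain that location. It is $k$-sparse in a $j$-rectangle if it fails to be $k$-sparse in at most $k$ of the constituent rectangles. The cited result is that, if arbitrary faults occur on a set that is 1-sparse in every top-level rectangle, the errors remain correctable and ideal decoding returns the ideal output.

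We use $2m$ levels and regard each pair of levels as one. There are then $m$ levels, with branching at most $A=A_0^2\ge4$. All rectangles below refer to this coarser hierarchy, and "sparse" without qualification means sparse in every $m$-rectangle. Two facts follow by induction on the level.

(i) Faults on a 3-sparse set are corrected. Indeed, a failure of 1-sparseness in the original hierarchy requires at least four failures two levels below.

(ii) The union of two 1-sparse sets is 2-sparse, and hence 3-sparse. Indeed, in all but at most two constituent rectangles, both sets are 1-sparse.

We fix the constants

$$\theta=\eta_0=\frac1{9A^2},\qquad\lambda=\frac{\theta}{384\pi q\sqrt{\ln A}}.$$

**Sweeping the chain**

Place the chain along one column of an array with $A^m+1$ columns. In each step, reset the next column, apply one layer of the circuit, and swap the chain into that column. A qubit that the circuit resets is simply not swapped. The direction of motion reverses at the edges of the array. As in Ref. [7], a noisy reset is an ideal reset followed by noisy evolution.

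Each step consists of a bounded number of nearest-neighbour operations per qubit, and $\tau$ is its duration. A location now occupies at most six sites. Noise confined to unused qubits is harmless, because they are reset before their next use.

An $m$-rectangle lasts at most $A^m$ steps, which is less than one round trip. During a round trip each column takes part in at most four steps. Hence *each site belongs to at most four locations of any $m$-rectangle*. The overhead is polynomial in $A^m=n^{\log_2A}$.

**Locations with large noise are sparse**

For a location $u$, define

$$\phi_u=2\pi\sum_{a:\,x_a\in u}\int_u|\delta\nu_a(t)|\,dt,$$

where the integral runs over the step of $u$. Let $\Lambda=\{u:\phi_u>\theta\}$. We show that Eq. (5) implies

$$\Pr[\Lambda\text{ is not 1-sparse}]\le2V\exp\left(-\frac{\lambda^2}{\sigma^2\tau^2\bar c(n)}\right). \tag{11}$$

*Witnesses.* A witness of a 0-rectangle is its location. A witness of a $j$-rectangle is a union of witnesses of two different constituent rectangles, so it has $2^j$ locations. A set that is not 1-sparse in a rectangle contains a witness of that rectangle.

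We treat the Gaussian and fluctuator parts of Eq. (1) separately. For either part, compute $\phi_u$ from that part alone, and let $Z_R$ be its largest mean over a witness of the rectangle $R$. If $\Lambda$ is not 1-sparse in $R$, then $Z_R>\theta/2$ for at least one of the two parts.

*Concentration.* Take a witness with $N=2^j$ locations, and let $w_x$ count those that contain site $x$. Then $w_x\le4$ and $\sum_xw_x\le6N$. The weights $w_x/6$ lie in $[0,1]$ and sum to at most $N$. Since $c$ is non-increasing, $\sum_yw_y\,c(|x-y|)\le6N\bar c(N)$ for every $x$. With $\Phi=24\pi q\sigma\tau$, Eq. (2) gives

$$\left(\frac{2\pi\tau}N\right)^2\sum_{a,b}w_{x_a}w_{x_b}K_{ab}\le\tfrac14\Phi^2\bar c(N). \tag{12}$$

We use two standard cases of the inequality $\Pr[Z>\langle Z\rangle+z]\le e^{-z^2/2v}$ for $z>0$ [19, Theorems 5.8 and 6.7].

- It holds if $Z$ is the supremum of a centred Gaussian process whose variances are at most $v$.
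- It holds if $Z$ is a function of independent variables and $\sum_k(Z-Z^{(k)})^2\le v$, where $Z^{(k)}$ is the infimum of $Z$ over the $k$-th variable.

For the Gaussian part, write each $\int|\gamma_a|\,dt$ as a supremum of $\int\xi\gamma_a\,dt$ over functions with $|\xi|\le1$. Then $Z_R$ is a supremum of centred Gaussian variables, and Eq. (12) bounds their variances.

For the fluctuator part, the independent variables are the entire histories $s_k(\cdot)$. Choose the witness that attains $Z_R$. Changing history $k$ lowers the mean over this witness by at most $2h_k$, where

$$h_k=\frac{2\pi\tau}N\sum_aw_{x_a}|g_{ak}|.$$

Hence $Z_R-Z_R^{(k)}\le2h_k$, and Eq. (12) gives $\sum_k4h_k^2\le\Phi^2\bar c(N)$. For either part and every $j$-rectangle, we conclude that

$$\Pr[Z_R>\langle Z_R\rangle+z]\le\exp\left(-\frac{z^2}{2\Phi^2\bar c(2^j)}\right). \tag{13}$$

*Growth of the mean.* Let $\mu_j$ be the largest $\langle Z_R\rangle$ over all $j$-rectangles. Each signal has mean absolute value at most $\sigma$, so $\mu_0\le\Phi/2$.

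For $i<j$, a witness at level $j$ is a disjoint union of equally large witnesses at level $i$. Therefore $Z_R\le\max_{R'}Z_{R'}$, where $R'$ runs over the at most $M=A^{j-i}$ rectangles of level $i$ in $R$. Put $v=\Phi^2\bar c(2^i)$. Equation (13) and a union bound give

$$\mu_j-\mu_i\le\int_0^\infty\min(1,Me^{-z^2/2v})\,dz\le\sqrt{2v\ln M}+\sqrt{\pi v/2}\le2\sqrt{2v\ln M},$$

where the last step uses $M\ge4$.

Apply this along the levels $0,1,2,4,8,\dots$, shortening the last interval so that it ends at $m$. The first interval contributes $2\Phi\sqrt{2\ln A}$. An interval starting at $i\ge1$ has $j-i\le i$, so it contributes at most that amount times $\sqrt{i\,\bar c(2^i)}$. These factors are the terms of Eq. (4). By Eq. (5),

$$\mu_m\le\frac\Phi2+2\Phi\Gamma\sqrt{2\ln A}\le4\Phi\Gamma\sqrt{\ln A}\le\frac\theta4.$$

Finally, use Eq. (13) with $j=m$ and $z=\theta/4$, and note that

$$\frac{\theta^2}{32\Phi^2}=\frac{8\lambda^2\ln A}{\sigma^2\tau^2}\ge\frac{\lambda^2}{\sigma^2\tau^2}.$$

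A union bound over the two parts and the $V$ top-level rectangles proves Eq. (11).

**Small coherent errors and the bath**

Fix a realization of the signals for which $\Lambda$ is 1-sparse. We show that the infidelity is at most $Ve^{-n}$, using the inclusion–exclusion method of Ref. [5].

Purify the bath, and represent each reset as a swap with a fresh environment qubit. Expand the final state in the bath coupling, and also in $H(t)$ at the locations outside $\Lambda$. In a given term, call $u\notin\Lambda$ *marked* if it contains an insertion of either kind. Its indicator is

$$y_u=y_u^H+y_u^B-y_u^Hy_u^B,$$

where $y_u^H$ and $y_u^B$ indicate insertions of $H$ and of the bath coupling. Set $y_u=0$ on $\Lambda$.

Consider the sum of all terms with an insertion of $H$ at every location of $S_1$ and a bath insertion at every location of $S_2$. In each location of $S_1$, resum all insertions of $H$ after the first. This leaves an integral, of total weight at most $\theta^{|S_1|}$, over evolutions with one operator $O_a$ inserted in each such location. Each $O_a$ is the mean of the two unitaries $O_a\pm i\sqrt{1-O_a^2}$. Locality of the bath therefore bounds the norm of the sum by $\theta^{|S_1|}\eta^{|S_2|}$. It follows that the sum $\Psi(S)$ of all terms in which every location of $S$ is marked obeys

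$$\|\Psi(S)\|\le(\theta+\eta+\theta\eta)^{|S|}\le(3\theta)^{|S|}. \tag{14}$$

For a multilinear polynomial $F=\sum_SF_S\prod_{u\in S}y_u$, define $\|F\|=\sum_S|F_S|(3\theta)^{|S|}$. This norm is multiplicative for polynomials in disjoint variables. If $F$ is the indicator of a property of the marked set, Eq. (14) shows that the terms with this property sum to a vector of norm at most $\|F\|$.

Let $F_R$ indicate that the marked set is not 1-sparse in $R$. By inclusion–exclusion over sets $J$ of constituent rectangles,

$$F_R=\sum_{|J|\ge2}(-1)^{|J|}(|J|-1)\prod_{R'\in J}F_{R'}.$$

Let $b_j$ be the largest $\|F_R\|$ at level $j$. Then $b_0\le3\theta\le1/(eA^2)$. Using $p-1\le\binom p2$, we find inductively that

$$b_j\le\sum_{p\ge2}(p-1)\binom Ap b_{j-1}^{\,p}\le\binom A2b_{j-1}^2(1+b_{j-1})^{A-2}\le A^2b_{j-1}^2.$$

Hence $A^2b_m\le e^{-n}$. We may assume $Ve^{-n}\le1$, since the claim is otherwise trivial. The terms whose marked set is not 1-sparse have indicator $1-\prod_R(1-F_R)$, with the product over the $m$-rectangles. Their sum therefore satisfies

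$$\|\Psi_{\rm bad}\|\le(1+b_m)^V-1\le2Vb_m\le Ve^{-n}.$$

In every other term, the faults lie in the union of $\Lambda$ and a 1-sparse set. Expand these faults in Pauli operators. By facts (i) and (ii), each resulting term decodes to the ideal output $|\psi\rangle$ tensored with a vector of the remaining systems, and so does their sum. The infidelity is thus at most $\|\Psi_{\rm bad}\|^2\le Ve^{-n}$. Adding Eq. (11) proves Result 2.

**Overhead for specific envelopes**

Since $\bar c(n)\ge1/n$ and $\sigma\tau\le\lambda$, Eq. (6) implies $\delta\le3Ve^{-1/\bar c(n)}$. The $i$-th nearest lattice site lies at distance at least $(\sqrt i-1)/2$.

For $c(r)=O(r^{-\alpha})$ with $0<\alpha<2$, this gives $\bar c(n)=O(n^{-\alpha/2})$. Thus $\Gamma$ is finite, and $n=O([\ln(3V/\delta)]^{2/\alpha})$ suffices. Faster decays are included by lowering $\alpha$.

For $c(r)=[\ln(e+r)]^{-\beta}$, separating the nearest $\sqrt n$ sites gives $\bar c(n)=O((\ln n)^{-\beta})$. The $p$-th term of Eq. (4) is then $O(2^{p(1-\beta)/2})$, which is summable for $\beta>1$. In that case $\ln n=O([\ln(3V/\delta)]^{1/\beta})$ suffices.

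**Lower bound**

We prove Result 3. For each step $t$, draw an independent centred Gaussian variable $\gamma_t$ of variance $\sigma^2c(L)$. A *pattern* assigns to every site $x$ and step $t$ one of the six signed Pauli operators, $O_{x,t}$. During step $t$, let

$$H=h\gamma_t\sum_xO_{x,t}.$$

For each fixed pattern this is Gaussian noise obeying Eq. (2), because no two sites are farther apart than $L$. The protocol therefore has infidelity at most $\delta$ for every pattern, and also on average over uniformly random patterns.

Condition on the $\gamma_t$ and put $\chi_t=2\pi\tau\gamma_t$. After averaging over patterns, step $t$ depolarizes each qubit independently and multiplies its Bloch vector by $1-\frac43\sin^2\chi_t$. If $\sin^2\chi_t\ge\frac12$, this factor lies in $[-\frac13,\frac13]$, and the channel is entanglement breaking [20]. The array and all classical records are then unentangled with the reference, so the final fidelity is at most $1/2$.

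The variance of $\chi_t$ is $v=(2\pi\sigma\tau)^2c(L)\le1$. Such a step therefore has probability

$$p\ge\Pr\left[\tfrac\pi4\le|\chi_t|\le\tfrac\pi4+\sqrt v\right]\ge\sqrt{\frac2\pi}\,e^{-(\pi/4+\sqrt v)^2/2v}\ge\frac14\,e^{-\pi^2/16v}.$$

The steps are independent, so $\delta\ge\frac12[1-(1-p)^T]$. For $\delta\le1/4$ this gives $pT\le-\ln(1-2\delta)\le4\delta$. Inserting the bound on $p$ and the value of $v$ yields Eq. (7).

The same construction shows why some assumption on the noise statistics, such as Eq. (1), is needed. Regard the random pattern as part of the noise, and give $\gamma_t$ the variance $\sigma^2$. The noise is then non-Gaussian and all covariances between different qubits vanish, yet the storage time is bounded independently of $L$.
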